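\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newcommand{\partn}[1]{{\smallskip\noindent\textbf{#1.}}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\mK}{\mathfrak{m}_K}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\whg}{\widehat{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal cycles of ultrametric polynomials of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an irrationally indifferent multiplier $\lambda$ in an algebraically closed ultrametric field of residue characteristic $p>0$, whose reduction has finite order $q$. For transcendental $\lambda$, Lindahl and Rivera-Letelier found a polynomial of degree at most $2q+1$ with this multiplier whose cycles are as close to the fixed point as possible. We show that the degree can be bounded independently of $\lambda$, by $\max\{2p^2-1,15\}$, and we remove the transcendence hypothesis. The degree can also be bounded by $9q^{4/5}$. Among rational maps, the least degree is exactly~$2$ for every multiplier. The main step is the construction of minimally ramified polynomials of low degree, by an induction on base $p$ digits.
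\end{abstract}

\maketitle

\section{Introduction}

In complex dynamics a single family displays the worst behavior of an irrationally indifferent fixed point. By the work of Yoccoz \cite{Yoc95}, when $\lambda z+z^2$ is not linearizable its small cycles are essentially as close to the origin as those of any normalized germ with multiplier $\lambda$. Lindahl and Rivera-Letelier \cite{LinRiv16} proved an ultrametric counterpart, and found that the quadratic polynomial can fail to be extremal. The polynomials they use in its place have degrees that are unbounded as $\lambda$ varies in a fixed field. Moreover, they require $\lambda$ to be transcendental.

In this paper we show that polynomials of one fixed degree suffice for all the multipliers in a given field, algebraic or not (Theorem~\ref{t:polynomial}). If rational maps are allowed, then degree~$2$ suffices (Theorem~\ref{t:rational}). The precise statements follow.

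\subsection{Optimal cycles}
\label{ss:setting}
Throughout, $p$ is a prime number and $(K,|\cdot|)$ is an algebraically closed ultrametric field with ring of integers $\OK$, maximal ideal $\mK$, and residue field $\tK$ of characteristic $p$. We fix $\lambda$ in $K$ such that
\begin{equation}
\label{e:multiplier}
|\lambda|=1,\quad \lambda \text{ is not a root of unity},\quad \text{and } \widetilde\lambda \text{ has finite order } q \text{ in } \tK^*.
\end{equation}
We write $f^{\circ n}$ for iterates and $f^n$ for powers. Put
\[
\rho_0:=|\lambda^q-1|^{\frac1q}
\quad\text{and}\quad
\rho_n:=\left|\frac{\lambda^{qp^n}-1}{\lambda^{qp^{n-1}}-1}\right|^{\frac1{qp^n}}\quad\text{for } n\ge1 .
\]
Let $f(z)=\lambda z+\cdots$ be in $\OK[[z]]$. By \cite[Lemmas~2.1 and~2.3]{LinRiv16}, each cycle of $f$ in $\mK\setminus\{0\}$ has minimal period $qp^n$ for some $n\ge0$, and its points have a common norm that is at least $\rho_n$. The cycle is \emph{optimal} if this norm equals $\rho_n$. It is then the only cycle of its minimal period in $\mK\setminus\{0\}$. (If $\widetilde\lambda$ had infinite order, there would be no cycle in $\mK\setminus\{0\}$.)

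Theorem~A of \cite{LinRiv16} states that if $\lambda$ is transcendental over the prime field, then some polynomial of degree at most $2q+1$ has an optimal cycle of period $qp^n$ for each $n\ge1$. We know of no later improvement. Put
\[
D(p):=\max\{2p^2-1,15\}
\quad\text{and}\quad
d(p,q):=\min\left\{D(p),\ \lfloor 9q^{4/5}\rfloor,\ 2q+1\right\}.
\]

\begin{theoalph}
\label{t:polynomial}
For every $\lambda$ satisfying \eqref{e:multiplier} there is a polynomial $\lambda z+\cdots$ in $\OK[z]$, of degree at most $d(p,q)$, that has an optimal cycle of period $qp^n$ for every $n\ge0$. In particular, the degree is bounded in terms of $p$ alone.
\end{theoalph}

\begin{theoalph}
\label{t:rational}
For every $\lambda$ satisfying \eqref{e:multiplier} there is $t$ in $\OK$ such that the quadratic rational map
\begin{equation}
\label{e:rational}
f_t(z):=\lambda z\left(1+\frac{tz}{1-z}\right)
\end{equation}
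has an optimal cycle of period $qp^n$ for every $n\ge0$.
\end{theoalph}

The degree in Theorem~\ref{t:rational} is the least possible, since all the periodic points of a M\"obius map with multiplier $\lambda$ are fixed. We do not claim that the degree in Theorem~\ref{t:polynomial} is sharp. Quadratic polynomials fail when $p=11$ and $\widetilde\lambda=-1$, see \cite[\S1.5]{LinRiv16}. So the best conceivable uniform bound is~$3$, and we have not been able to decide whether it holds.

\begin{prob}
Does Theorem~\ref{t:polynomial} hold with $d(p,q)$ replaced by $3$, or at least by an absolute constant?
\end{prob}

\subsection{Minimally ramified polynomials}
Let $k$ be an algebraically closed field of characteristic $p$, and let $\gamma$ in $k^*$ have order $q$. Following \cite{LauMovSal02,LinRiv16}, a series $g(\zeta)=\gamma\zeta+\cdots$ in $k[[\zeta]]$ is \emph{minimally ramified} if for every $n\ge0$ the order of $g^{\circ qp^n}(\zeta)-\zeta$ is
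\[
1+q(1+p+\cdots+p^n).
\]
For odd $p$, a polynomial with an optimal cycle of period $qp^n$, $n\ge1$, has minimally ramified reduction. The converse is proved in \cite[Theorem~B]{LinRiv16} for polynomials with algebraically independent coefficients. The next result shows that this hypothesis is superfluous in characteristic $p$, and that it matters for only finitely many periods in characteristic zero.

\begin{theoalph}
\label{t:lifting}
Suppose $K$ is complete, let $\lambda$ satisfy \eqref{e:multiplier}, and let $f(z)=\lambda z+\cdots$ in $\OK[[z]]$ have minimally ramified reduction. Then $f$ has an optimal cycle of period $qp^n$ in each of the following cases.
\begin{enumerate}
\item[1.] The characteristic of $K$ is $p$, and $n\ge0$ is arbitrary.
\item[2.] The characteristic of $K$ is zero and $n\ge n_0$, where $n_0$ depends only on $\lambda$. If $|\lambda^q-1|<|p|^{1/(p-1)}$, one can take $n_0=0$.
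\item[3.] No fixed point of $f^{\circ qp^n}$ in $\mK\setminus\{0\}$ has multiplier $1$.
\end{enumerate}
\end{theoalph}

The proof refines the count of zeros in \cite[\S5.1]{LinRiv16}. See \cite[\S6]{Lin13} for a similar count for $p$-adic quadratic-like maps.

The main difficulty thus lies in the residue field. Denote by $V_d$ the affine space of polynomials $\gamma\zeta+c_2\zeta^2+\cdots+c_d\zeta^d$ in $k[\zeta]$.

\begin{theoalph}
\label{t:minimal}
For every $d\ge d(p,q)$, the minimally ramified polynomials form a nonempty Zariski open subset of $V_d$.
\end{theoalph}

Minimal ramification is the nonvanishing of an expression in the coefficients of degree at most $2q+1$, and it is generic when all of these are free \cite{LinRiv16,LinRiv16b}. See \cite{NorRiv20} for fixed points of higher multiplicity. In Theorem~\ref{t:minimal} only a few coefficients are free, and cancellations modulo $p$ have to be excluded. Over $\mathbb{C}$, Fatou's theorem on critical points shows that the first resonant coefficient of a quadratic polynomial is nonzero. Buff, Huguin, and Vivas \cite{BufHugViv26} recently reproved this by perturbing a power map $p$-adically, for a prime chosen in terms of $q$. Here the prime is prescribed. We perturb polynomials with constant derivative instead. Their linearizing series have a special form, which was exploited by Lindahl \cite{Lin10}.

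\subsection{Organization}
In \S\ref{s:resonant} we recall the criterion for minimal ramification in terms of two resonant coefficients, and compute their first variation. In \S\ref{s:constant} we prove the Main Lemma, a nonvanishing result for polynomials with constant derivative. Theorem~\ref{t:minimal} is proved in \S\ref{s:minimal}, and Theorems~\ref{t:polynomial}, \ref{t:rational}, and~\ref{t:lifting} in \S\ref{s:optimal}.

\section{Resonant coefficients}
\label{s:resonant}
In \S\S\ref{s:resonant}--\ref{s:minimal} we keep $k$, $\gamma$, and $q$ as above. Note that $p$ does not divide $q$. We write $[w^j]F$ or $F_j$ for the coefficient of $w^j$ in a series $F$.

\subsection{Normal form}
Let $R$ be a commutative $k$-algebra and $g(\zeta)=\gamma\zeta+\cdots$ a series in $R[[\zeta]]$. There are unique $A=A(g)$ and $B=B(g)$ in $R$, and a unique polynomial $\phi(w)=w+\phi_2w^2+\cdots+\phi_{2q}w^{2q}$ with $\phi_{q+1}=0$, such that
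\begin{equation}
\label{e:normal}
g(\phi(w))\equiv\phi(\gamma w)+\gamma\phi'(\gamma w)\left(Aw^{q+1}+Bw^{2q+1}\right)\mod w^{2q+2}.
\end{equation}
Indeed, the coefficient of $w^j$ in \eqref{e:normal} determines $A$ when $j=q+1$ and $B$ when $j=2q+1$. For the other $j\ge2$ it determines $\phi_j$, because $\gamma^j\ne\gamma$. The recursion shows that $A$, $B$, and the $\phi_j$ are universal polynomials over $k$ in the coefficients of $g$. We call $\phi$ the \emph{normalizing polynomial} of $g$, and we also write
\[
E_{q+1}:=A\quad\text{and}\quad E_{2q+1}:=B.
\]
With $\whg(w):=\gamma w(1+Aw^q+Bw^{2q})$, the congruence \eqref{e:normal} says that $g\circ\phi\equiv\phi\circ\whg$ modulo $w^{2q+2}$.

Let $\Sigma$ be the subset $\{(q+1)/2\}$ of $k$ if $p$ is odd, and $\{0,1\}$ if $p=2$. By \cite[Theorem~E, with Proposition~4.1 and Lemma~4.3]{LinRiv16}, a series $g$ in $k[[\zeta]]$ is minimally ramified if and only if
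\begin{equation}
\label{e:criterion}
A(g)\neq0\quad\text{and}\quad B(g)\ne\kappa A(g)^2\ \text{ for every }\kappa\text{ in }\Sigma.
\end{equation}
This condition is Zariski open and $V_d$ is irreducible. So Theorem~\ref{t:minimal} amounts to showing that none of the polynomials $A$ and $B-\kappa A^2$, for $\kappa$ in $\Sigma$, vanishes identically on $V_{d(p,q)}$. For each of them it suffices to find a polynomial of degree at most $d(p,q)$, over any $k$-algebra, at which its value is nonzero.

\subsection{First variation}
\begin{lemm}
\label{l:variation}
Let $g$, $\phi$, and $\whg$ be as above, and let $\nu$ be $q+1$ or $2q+1$. For $H$ in $\zeta^2R[[\zeta]]$ put
\[
\ell_\nu(H):=[w^\nu]\frac{H(\phi(w))}{\phi'(\whg(w))}.
\]
Then $E_\nu(g+\eps H)=E_\nu(g)+\eps\gamma^{-1}\ell_\nu(H)$ in $R[\eps]/\langle\eps^2\rangle$. Moreover, for every $v$ in $\zeta^2R[[\zeta]]$ we have $\ell_\nu(v\circ g-g'v)=0$.
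\end{lemm}
\begin{proof}
For $X$ in $w^2R[[w]]$ put $\delta X:=X\circ\whg-\whg'X$. For $j\ge2$ we have
\[
\delta(w^j)\equiv(\gamma^j-\gamma)w^j+A\left(j\gamma^j-(q+1)\gamma\right)w^{j+q}\mod w^{2q+2},
\]
so $[w^\nu]\delta X=0$ for every $X$. Also, $g'(\phi)\phi'\equiv\phi'(\whg)\whg'$ modulo $w^{2q+1}$.

Write the normalizing polynomial of $g+\eps H$ as $\phi+\eps\phi'X$, and its normal form as $\whg+\eps N$. The coefficient of $\eps$ in the conjugacy relation gives
\[
H(\phi)/\phi'(\whg)\equiv\delta X+N\mod w^{2q+2}.
\]
Taking the coefficient of $w^\nu$ proves the first assertion. For $H=v\circ g-g'v$ the left side is congruent to $\delta(v(\phi)/\phi')$, which proves the second.
\end{proof}

\section{Polynomials with constant derivative}
\label{s:constant}
This section is devoted to the normalizing polynomial of
\[
g_0(\zeta):=\gamma\zeta+G(\zeta)^p,\qquad G(\zeta):=x_1\zeta+\cdots+x_{2p-1}\zeta^{2p-1},
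\]
over the polynomial ring $R:=k[x_1,\ldots,x_{2p-1}]$. The degree of $g_0$ is $2p^2-p$. The $x_r$ are linearly independent over the subring $R^p=k[x_1^p,\ldots,x_{2p-1}^p]$, and this is what prevents cancellations.

\subsection{The normalizing polynomial}
Put $\theta:=\gamma^{1/p}$. Define $\phi:=w+h(w)^p$, where $h=\sum_{1\le i\le2q/p}h_iw^i$ is given recursively by $h_i=0$ if $pi=q+1$, and otherwise by
\begin{equation}
\label{e:h}
(\gamma^i-\theta)h_i=[w^i]G(\phi).
\end{equation}
Then $\phi'=1$. Substitution in \eqref{e:normal} shows that $\phi$ is the normalizing polynomial of $g_0$, and that for $\nu$ in $\{q+1,2q+1\}$,
\begin{equation}
\label{e:base value}
\gamma E_\nu(g_0)=[w^\nu]G(\phi)^p.
\end{equation}
In particular, $E_\nu(g_0)=0$ if $p$ does not divide $\nu$.

For $r,i\ge0$ put $c(r,i):=[w^i]\phi^r$, which lies in $R^p$. Expand $(w+h^p)^a$ and $(w+h^p)^{a+1}$, and sort the exponents of $w$ modulo $p$. For $j,m\ge0$ this gives
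\begin{align}
\label{e:digit one}
c(a+pj,\,a+pm)&=c(j,m)^p&&\text{if }0\le a\le p-1,\\
\label{e:digit two}
c(a+1+pj,\,a+pm)&=(a+1)\left([w^m]h\phi^j\right)^p&&\text{if }0\le a\le p-2.
\end{align}
We want to find, for a given $m$, a small $r$ with $c(r,m)\ne0$. Formula \eqref{e:digit two} removes the last base $p$ digit of $m$, unless that digit is $p-1$. To cross digits equal to $p-1$ we carry a bilinear expression through the induction.

For $m\ge1$ put $\sigma(m):=1$ if $m\ge2p$ and $m\equiv-1\bmod p$, and $\sigma(m):=0$ otherwise. Call $\eta$ in $k^*$ \emph{admissible for $m$} if $\eta\ne\gamma^i$ for $1\le i\le m-\sigma(m)$. For such $\eta$ and for $r\ge1$, define
\begin{align*}
S_\eta(r,m)&:=\sum_{i=1}^{m-\sigma(m)}\frac{c(r,i)\,c(\sigma(m),m-i)}{\gamma^i-\eta},\\
T_\eta(m)&:=\sum_{r=1}^{2p-1}x_rS_\eta(r,m)=\sum_{i=1}^{m-\sigma(m)}\frac{\left([w^i]G(\phi)\right)c(\sigma(m),m-i)}{\gamma^i-\eta}.
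\end{align*}
If $\sigma(m)=0$, then $S_\eta(r,m)=c(r,m)/(\gamma^m-\eta)$. Each $S_\eta(r,m)$ is in $R^p$, so $T_\eta(m)$ is nonzero as soon as one of its $2p-1$ summands is.

Suppose that $p(m-\sigma(m))\le2q$ and that $pi\ne q+1$ for $1\le i\le m-\sigma(m)$. Then $\theta$ is admissible for $m$, and by \eqref{e:h},
\begin{equation}
\label{e:hT}
[w^m]h\phi^{\sigma(m)}=T_\theta(m).
\end{equation}

\subsection{Nonvanishing}
\begin{mainlemma}
Let $m$ be in $\{1,\ldots,q\}$.
\begin{enumerate}
\item[1.] If $\sigma(m)=0$, there is $r$ in $\{1,\ldots,2p-1\}$ such that $c(r,m)\ne0$.
\item[2.] If $\sigma(m)=1$ and $\eta$ is admissible for $m$, there is $r$ in $\{p-1,2p-1\}$ such that $S_\eta(r,m)\ne0$.
\end{enumerate}
In both cases, $T_\eta(m)\ne0$ for every $\eta$ that is admissible for $m$.
\end{mainlemma}
\begin{proof}
The last assertion follows from the first two. We argue by induction on $m$. If $m<2p$, take $r=m$. Otherwise write $m=a+pm'$ with $0\le a\le p-1$, and put $s:=\sigma(m')$. Since $pm'\le q$, formula \eqref{e:h} holds for all $i\le m'$, and \eqref{e:hT} holds for $m'$.

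\partn{1} Suppose $a\le p-2$, and put $r:=a+1+ps$. By \eqref{e:digit two} and \eqref{e:hT},
\[
c(r,m)=(a+1)T_\theta(m')^p,
\]
which is nonzero by the induction hypothesis.

\partn{2} Suppose $a=p-1$, and put $r:=p-1+ps$. As $\phi=w+h^p$, the only indices that contribute to $S_\eta(r,m)$ are $i=m-1$ and $i=m-pl$ with $1\le l\le m'$. The corresponding values of $c(1,m-i)$ are $1$ and $h_l^p$. By \eqref{e:digit two} and \eqref{e:digit one},
\[
c(r,m-1)=-\sum_{l=1}^{m'}\left(h_l\,c(s,m'-l)\right)^p
\quad\text{and}\quad
c(r,m-pl)=c(s,m'-l)^p.
\]
Therefore
\[
S_\eta(r,m)=\sum_{l=1}^{m'}\left(h_l\,c(s,m'-l)\right)^p\left(\frac1{\gamma^{m-pl}-\eta}-\frac1{\gamma^{m-1}-\eta}\right).
\]
Let $\eta'$ in $k^*$ be defined by $(\eta')^p=\gamma^m/\eta$. It is admissible for $m'$, because $\eta\ne\gamma^{m-pl}$ for $1\le l\le m'$. The difference of fractions above equals
\[
\frac{\gamma^{m-1}(\gamma^{pl}-\gamma)}{(\gamma^{m-1}-\eta)(\gamma^m-\eta\gamma^{pl})}
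=-\frac{\gamma^{m-1}}{\eta(\gamma^{m-1}-\eta)}\left(\frac{\gamma^l-\theta}{\gamma^l-\eta'}\right)^p.
\]
By \eqref{e:h}, the factor $\gamma^l-\theta$ turns $h_l$ into $[w^l]G(\phi)$. Using $c(1,0)=0$ when $s=1$, we obtain
\[
S_\eta(r,m)=-\frac{\gamma^{m-1}}{\eta(\gamma^{m-1}-\eta)}\,T_{\eta'}(m')^p.
\]
This is nonzero by the induction hypothesis.
\end{proof}

\section{Minimally ramified polynomials of low degree}
\label{s:minimal}
We now prove Theorem~\ref{t:minimal}, treating separately the three bounds in $d(p,q)$. The bound $2q+1$ is immediate: $\gamma A-c_{q+1}$ involves only $c_2,\ldots,c_q$, and $\gamma B-c_{2q+1}$ involves only $c_2,\ldots,c_{2q}$. The other two are Propositions~\ref{p:in p} and~\ref{p:in q}.

\subsection{A bound in terms of $p$}
\begin{prop}
\label{p:in p}
None of the polynomials $A$ and $B-\kappa A^2$, for $\kappa$ in $\Sigma$, vanishes identically on $V_{D(p)}$.
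\end{prop}

The proof comes after three lemmas. We may assume $2q+1>D(p)$, so that $q\ge\max\{p^2,8\}$. We use the notation of \S\ref{s:constant}. For $\nu$ in $\{q+1,2q+1\}$ write $\nu=a+pm$ with $0\le a\le p-1$, and note that $1\le m\le q$. Since $\phi'=1$, at $g_0$ we have $\ell_\nu(\zeta^j)=c(j,\nu)$.

\begin{lemm}
\label{l:first order}
If $\sigma(m)=0$ or $a\le p-2$, then $c(j,\nu)\ne0$ for some $j$ in $\{2,\ldots,2p^2-1\}$.
\end{lemm}
\begin{proof}
If $\sigma(m)=0$, take $r$ as in part~1 of the Main Lemma and $j:=a+pr$. Then $c(j,\nu)=c(r,m)^p\ne0$ by \eqref{e:digit one}.

Suppose $\sigma(m)=1$ and $a\le p-2$. If $\nu=q+1$, then $p(m-1)<q+1$. If $\nu=2q+1$, then $p$ does not divide $q+1$, because $\nu\not\equiv-1\bmod p$. In either case \eqref{e:hT} applies, and \eqref{e:digit two} gives $c(a+1+p,\nu)=(a+1)T_\theta(m)^p\ne0$.
\end{proof}

In the remaining case we use a variation of second order.

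\begin{lemm}
\label{l:second order}
If $p$ is odd, $\sigma(m)=1$, and $a=p-1$, then $E_\nu$ does not vanish identically on $V_{2p^2-1}$.
\end{lemm}
\begin{proof}
Here $m<q$, so $\eta=1$ is admissible for $m$. Take $r$ in $\{p-1,2p-1\}$ with $S_1(r,m)\ne0$. Over $R[\eps_1,\eps_2]/\langle\eps_1^2,\eps_2^2\rangle$ consider
\[
g:=g_0+\eps_1\zeta^{1+pr}+\eps_2\zeta^{2p-1},
\]
and write its normalizing polynomial as $\Phi=\phi+\eps_1U+\eps_2V+\eps_1\eps_2W$. Since $\Phi^p=\phi^p$, modulo $w^{\nu+1}$ the congruence \eqref{e:normal} reads
\begin{equation}
\label{e:second}
\Phi(\gamma w)-\gamma\Phi(w)+\gamma E_\nu(g)w^\nu+\Theta\equiv G(\phi)^p+\eps_1\Phi\phi^{pr}+\eps_2\Phi^{p-1}\phi^p.
\end{equation}
Here $\Theta=0$ if $\nu=q+1$, and $\Theta=\gamma A(g)w^{q+1}\Phi'(\gamma w)$ if $\nu=2q+1$.

In the latter case $p$ divides $q+1$, so $\Theta_j$ is a multiple of $(j+1)\Phi_{j-q}$, and $j-q\equiv j+1\bmod p$. Thus in both cases $\Theta_j=0$ for $j\equiv-1\bmod p$. Moreover, as $\phi'=1$, for $j\not\equiv0\bmod p$ the coefficient of $\eps_1$ in $\Theta_j$ is a multiple of $(j+1)U_{j-q}$. Note also that $\gamma^j\ne\gamma$ if $2\le j<\nu$ and $j\not\equiv0\bmod p$.

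The coefficient of $\eps_1$ on the right of \eqref{e:second} is $(w+h^p)\phi^{pr}$, whose exponents are congruent to $0$ or $1$ modulo $p$. By induction on $j$ we get $U_j=0$ for every $j<\nu$ with $j\not\equiv0,1\bmod p$. Consequently $\Theta$ does not contribute to the equations for the $U_j$ with $j\equiv1\bmod p$. Comparing the coefficients of $\eps_1w^{1+pi}$ and of $\eps_2w^{\nu-pi}$ for $1\le i\le m$, and using \eqref{e:digit one} and $\gamma^\nu=\gamma$, we find
\[
U_{1+pi}=\frac{c(r,i)^p}{\gamma(\gamma^{pi}-1)}
\quad\text{and}\quad
V_{\nu-pi}=\frac{c(1,m-i)^p}{\gamma(\gamma^{-pi}-1)}.
\]

Let $E^*$ be the coefficient of $\eps_1\eps_2$ in $E_\nu(g)$. By \eqref{e:second},
\[
\gamma E^*=[w^\nu]\left(V\phi^{pr}-\phi^{p-2}U\phi^p\right).
\]
An exponent congruent to $p-1$ arises in $\phi^{p-2}U$ only as the product of $w^{p-2}$ with a term $U_{1+pi}w^{1+pi}$. Hence
\begin{align*}
\gamma^2E^*&=\sum_{i=1}^m\left(c(r,i)\,c(1,m-i)\right)^p\left(\frac1{\gamma^{-pi}-1}-\frac1{\gamma^{pi}-1}\right)\\
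&=-\left(c(r+1,m)+2S_1(r,m)\right)^p,
\end{align*}
where we used $1/(y^{-1}-1)=-1-1/(y-1)$. Finally $c(r+1,m)=0$, because $p$ divides $r+1$ and does not divide $m$. So $E^*\ne0$.
\end{proof}

\begin{lemm}
\label{l:two}
If $p=2$, then neither $B$ nor $B-A^2$ vanishes identically on $V_{15}$.
\end{lemm}
\begin{proof}
For an odd $j\le7$ consider $g:=g_0+\gamma\eps\zeta^{1+2j}$ over $R[\eps]/\langle\eps^3\rangle$, with normalizing polynomial $\Phi$. The odd part of $\Phi$ is $w\Phi'$, and $\eps\Phi^{2j}=\eps\phi^{2j}$. Since $q+1$ is even, the odd part of \eqref{e:normal} is
\[
(1+\eps\phi^{2j})\,\Phi'(w)\equiv\Phi'(\gamma w)+B(g)w^{2q}\mod w^{2q+1}.
\]
Put $y_i:=c(j,i)$. Then $\Phi'\equiv1+\eps\sum_{i=1}^{q-1}y_i^2w^{2i}/(\gamma^{2i}-1)$ modulo $\eps^2$, and
\[
B(g)=\eps y_q^2+\eps^2\sum_{i=1}^{q-1}\frac{y_i^2y_{q-i}^2}{\gamma^{2i}-1}.
\]
The indices $i$ and $q-i$ have opposite parity, and $1/(\gamma^{2i}-1)+1/(\gamma^{-2i}-1)=1$. So the last sum is the square of
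\[
\sum_{i\text{ odd}}y_iy_{q-i}=[w^{q-1}](\phi^j)'\phi^j=c(2j-1,q-1).
\]
We conclude that
\begin{equation}
\label{e:B two}
B(g)=\eps\,c(j,q)^2+\eps^2c(2j-1,q-1)^2.
\end{equation}

\partn{Case 1} $q=2b+1$ with $b$ even. The Main Lemma gives $r\le3$ with $c(r,b)\ne0$. For $j=1+2r$ we have $c(j,q)=c(r,b)^2\ne0$. Since $A(g)^2$ has no term linear in $\eps$, both $B(g)$ and $B(g)-A(g)^2$ are nonzero.

\partn{Case 2} $q=4b+3$. Then $\sigma(2b+2)=0$, so by \eqref{e:base value} and the Main Lemma,
\[
\gamma A(g_0)=\Bigl(\sum_rx_rc(r,2b+2)\Bigr)^2\ne0.
\]
As $B(g_0)=0$, this settles $B-A^2$.

For $B$, take $j=1+2r$ with $r$ in $\{1,2,3\}$ to be chosen. By \eqref{e:digit two}, $c(2j-1,q-1)$ is the square of
\[
[w^{2b+1}]h\phi^{2r}=\sum_{l=0}^bh_{2l+1}\,c(r,b-l)^2.
\]
Formula \eqref{e:h} applies to each $h_{2l+1}$, since $4l+2<q+1$. It expresses this sum as a combination of $x_1,x_2,x_3$ with coefficients in $R^2$. Put $s:=\sigma(b)$. By \eqref{e:digit one}, the coefficient of $x_{1+2s}$ is the square of
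\[
Z:=\sum_{l=0}^b\frac{c(s,l)\,c(r,b-l)}{\gamma^l\theta-\theta^{1/2}},
\]
in which all the denominators are nonzero. By \eqref{e:B two}, it remains to choose $r$ with $Z\ne0$.

If $s=0$, then $Z=c(r,b)/(\theta-\theta^{1/2})$, and we use part~1 of the Main Lemma. If $s=1$, put $\eta:=\gamma^b\theta^{1/2}$. For $i=b-l$ we have
\[
\frac{\theta^{1/2}}{\gamma^l\theta-\theta^{1/2}}=\frac{\gamma^i}{\gamma^i-\eta}=1+\frac{\eta}{\gamma^i-\eta}.
\]
So $\eta$ is admissible for $b$, and $\theta^{1/2}Z=c(r+1,b)+\eta S_\eta(r,b)$. Part~2 of the Main Lemma gives an odd $r$ with $S_\eta(r,b)\ne0$. Then $c(r+1,b)=0$ because $b$ is odd, so $Z\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:in p}]
Suppose $p$ is odd. By Lemmas~\ref{l:variation}, \ref{l:first order}, and~\ref{l:second order}, neither $A$ nor $B$ vanishes identically on $V_{D(p)}$. If $p$ divides $q+1$, then $\Sigma=\{0\}$ and we are done. Otherwise $A(g_0)=0$ by \eqref{e:base value}, and $2q+1\not\equiv-1\bmod p$. For the $j$ given by Lemma~\ref{l:first order} with $\nu=2q+1$, the derivative of $B-\kappa A^2$ at $g_0$ in the direction $\zeta^j$ is then $\gamma^{-1}c(j,2q+1)\ne0$.

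If $p=2$, then $q+1$ is even, so Lemmas~\ref{l:variation} and~\ref{l:first order} apply to $A$. The rest is Lemma~\ref{l:two}.
\end{proof}

\subsection{A bound in terms of $q$}
When $p$ is large we perturb binomials, and let their degree vary.

\begin{prop}
\label{p:in q}
None of the polynomials $A$ and $B-\kappa A^2$, for $\kappa$ in $\Sigma$, vanishes identically on $V_d$ with $d=\lfloor9q^{4/5}\rfloor$.
\end{prop}
\begin{proof}
If $q<32$, then $2q+1\le d$. Otherwise let $s\ge1$ be the odd integer with $(s+1)^5\le q<(s+3)^5$. If $p\le s$, then $D(p)\le d$ and Proposition~\ref{p:in p} applies. So assume $s<p$, and put
\[
M:=s(s+1)/2<q\quad\text{and}\quad L:=(s+1)(M+1)\le(s+1)^3/2.
\]
Fix $\nu$ in $\{q+1,2q+1\}$.

\partn{1} Let $e\ge1$ satisfy $se\le\nu-2$. Let $\ell_\nu$ be the functional of Lemma~\ref{l:variation} at $g_e(\zeta):=\gamma\zeta(1+\zeta^e)$. Put $y:=\gamma^e$ and $u_j:=\ell_\nu(\zeta^{\nu-je})$ for $0\le j\le s$. We have $u_0=1$, and $\ell_\nu(\zeta^i)=0$ for $i>\nu$. For $1\le j\le s$, the last assertion of Lemma~\ref{l:variation} with $v=\zeta^{\nu-je}$ gives
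\[
(y^j-1)u_j=\sum_{i=1}^j\binom{\nu-je}{i}u_{j-i}-(e+1)y^ju_{j-1}.
\]
Since $i<p$, the binomial coefficient is a polynomial of degree $i$ in $e$ over $k$. By induction,
\[
u_j\prod_{l=1}^j(y^l-1)=P_j(e,y),
\]
where $P_j(X,Y)$ in $k[X,Y]$ does not depend on $e$. It has degree at most $j$ in $X$, and its leading term in $Y$ is $(-1)^j(X+1)^jY^{j(j+1)/2}$.

\partn{2} Consider the sequence $P_s(e,\gamma^e)$, indexed by all the integers $e$, and let $\tau$ be the shift. The elements $1,\gamma,\ldots,\gamma^M$ are distinct. So $\prod_{l<M}(\tau-\gamma^l)^{s+1}$ maps the sequence to $Q(e)\gamma^{Me}$, with $Q$ a polynomial of degree exactly $s$. Since $s<p$, the sequence is not identically zero. It is annihilated by $\prod_{l\le M}(\tau-\gamma^l)^{s+1}$, which has order $L$ and a nonzero constant term. Hence it cannot vanish at $L$ consecutive integers.

We can therefore choose $e$ such that
\[
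\nu-1-sL\le se\le\nu-2\quad\text{and}\quad P_s(e,\gamma^e)\ne0.
\]
Then $e\ge1$ and $u_s\ne0$. Moreover $\nu-se\le sL+1\le q^{4/5}$. Since $4s\ge s+3>q^{1/5}$, we also have $e+1\le2q/s+1\le9q^{4/5}$. Thus $g_e$ is in $V_d$, and $E_\nu$ has a nonzero derivative at $g_e$ in a direction tangent to $V_d$.

\partn{3} For $\nu=q+1$ this shows that $A$ is nonzero on $V_d$. For $\nu=2q+1$ we have $2q-sL\le se<2q$ and $s(s+1)L<2q$, so
\[
s/2<q/e<(s+1)/2.
\]
As $s$ is odd, $e$ does not divide $q$. By \eqref{e:normal}, the exponents up to $q$ in the normalizing polynomial of $g_e$ are congruent to $1$ modulo $e$, and it follows that $A(g_e)=0$. So $B-\kappa A^2$ has the same nonzero derivative at $g_e$ as $B$.
\end{proof}

This completes the proof of Theorem~\ref{t:minimal}.

\section{Optimal cycles}
\label{s:optimal}
We return to the setting of \S\ref{ss:setting}, and pass from minimally ramified reductions to optimal cycles.

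\subsection{Proof of Theorem~\ref{t:lifting}}
Put $F_{-1}(z):=z$ and $F_n(z):=f^{\circ qp^n}(z)-z$ for $n\ge0$. The quotient $Q_n:=F_n/F_{n-1}$ is in $\OK[[z]]$ by \cite[Lemma~2.2]{LinRiv16}. By minimal ramification, its reduction has order $qp^n$. By Weierstrass preparation, $Q_n$ has exactly $qp^n$ zeros in $\mK$, counted with multiplicity. The product of their norms is $|Q_n(0)|=\rho_n^{qp^n}\ne0$.

A cycle in $\mK\setminus\{0\}$ of minimal period $qp^m$ consists of $qp^m$ zeros of $Q_m$ of equal norm, none of them a zero of $F_{m-1}$. So it accounts for all the zeros of $Q_m$. Hence it is optimal, its points are simple zeros of $F_m$, and its multiplier is different from $1$.

Suppose $f$ has no optimal cycle of period $qp^n$. Then each zero $z_0$ of $Q_n$ has minimal period $qp^m$ for some $m<n$. In particular $n\ge1$, $|z_0|=\rho_m$, and $z_0$ is a multiple zero of $F_n=Q_nF_{n-1}$. So the multiplier $\mu$ of $z_0$ satisfies
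\[
\mu\ne1\quad\text{and}\quad\mu^{p^{n-m}}=1.
\]
This is impossible in cases~1 and~3. Taking the product of the norms of the zeros of $Q_n$, we also get
\begin{equation}
\label{e:collision}
\rho_n\le\max\{\rho_0,\ldots,\rho_{n-1}\}.
\end{equation}

Suppose the characteristic is zero. Every $\rho_m$ is less than $1$, and $\lambda^{qp^n}\to1$ as $n\to+\infty$. If $|u|<|p|^{1/(p-1)}$, then $|(1+u)^p-1|=|pu|$. So for large $n$ we have $\rho_n=|p|^{1/(qp^n)}$, which increases strictly to $1$. Thus \eqref{e:collision} fails for all $n$ beyond a bound depending only on $\lambda$. If $|\lambda^q-1|<|p|^{1/(p-1)}$, then this formula for $\rho_n$ holds for all $n\ge1$ and $\rho_0<\rho_1$, so \eqref{e:collision} fails for all $n\ge1$. This proves case~2.
\qed

\begin{rema}
In characteristic zero a period can be missing. Let $p$ be odd, let $\xi$ be a primitive $p$-th root of unity, and put $\lambda:=2-\xi$, which satisfies \eqref{e:multiplier}. The polynomial $\lambda z+z^2$ has minimally ramified reduction, and its fixed point $\xi-1$ has multiplier $\xi$. This point is a zero of $F_1$ of multiplicity at least $p+1$, so it is the only zero of $Q_1$ in $\mK$. Hence there is no cycle of minimal period $p$ in $\mK$. The transcendence hypothesis therefore cannot simply be deleted from \cite[Theorem~C]{LinRiv16}, and the choice of a parameter below is needed.
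\end{rema}

\subsection{Avoiding parabolic cycles}
\begin{lemm}
\label{l:parabolic}
Suppose the characteristic of $K$ is zero. Let $f_t$ be either the family \eqref{e:rational}, or the family $P(z)+tz^2$ for a polynomial $P(z)=\lambda z+\cdots$ in $K[z]$ of degree $d\ge3$. Then for each $N\ge1$ there are only finitely many $t$ in $K$ for which $f_t^{\circ N}$ has a fixed point of multiplier $1$ whose orbit under $f_t$ is contained in $K\setminus\{0\}$.
\end{lemm}
\begin{proof}
The set of such $t$ is constructible. If it is infinite, then for a transcendental $t$ the map $f_t$ has such a point $z_0$ in an algebraic closure $\Omega$ of $K(t)$. We find an absolute value $\|\cdot\|$ on $\Omega$, trivial on $K$, for which the cycle of $z_0$ is repelling. This is a contradiction.

\partn{Case 1} $f_t=P+tz^2$. The point $z_0$ is nonzero and integral over $K[t]$, so the product of its conjugates is a nonzero polynomial in $t$. We can thus choose $\|\cdot\|$ with $\|t\|>1$ and $\|z_0\|\ge1$. Put $\Lambda:=\|t\|^{1/(d-2)}$. The disk $\|z\|\le\|t\|^{-1}$ is invariant and does not contain $z_0$, and points with $\|z\|>\Lambda$ escape to infinity. So every point $z$ of the cycle satisfies $\|t\|^{-1}<\|z\|\le\Lambda$.

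If $\|z\|<\Lambda$, then $\|f_t'(z)\|=\|tz\|>1$. If $\|z\|=\Lambda$, then the dominant term of $zf_t'(z)-d\cdot f_t(z)$ is $(2-d)tz^2$, of norm $\Lambda^d$. Since $\|f_t(z)\|\le\Lambda$, we get $\|f_t'(z)\|=\Lambda^{d-1}>1$. So the cycle is repelling.

\partn{Case 2} $f_t$ is given by \eqref{e:rational}. Choose $\|\cdot\|$ with $\|t\|<1$. If $\|z-1\|>\|t\|$, then
\begin{equation}
\label{e:near rotation}
\left\|\frac{f_t(z)}{\lambda z}-1\right\|=\left\|\frac{tz}{1-z}\right\|<1.
\end{equation}
The product of the numbers $f_t(z)/(\lambda z)$ along $N$ consecutive points of the orbit is $\lambda^{-N}$, and $\|\lambda^{-N}-1\|=1$. So some point of the cycle satisfies $\|z-1\|\le\|t\|$.

No point of the cycle satisfies $\|t\|<\|z-1\|<1$. Indeed, as $\lambda$ is not a root of unity, \eqref{e:near rotation} and induction would give $\|f_t^{\circ j}(z)-\lambda^j\|<1$ for all $j\ge0$. Then $z$ would not be periodic. Finally,
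\[
f_t'(z)=\lambda\left(1+\frac{tz(2-z)}{(1-z)^2}\right)
\]
has norm $1$ if $\|z-1\|\ge1$, and norm at least $\|t\|^{-1}$ if $\|z-1\|\le\|t\|$. So the cycle is repelling.
\end{proof}

\subsection{Proof of Theorems~\ref{t:polynomial} and~\ref{t:rational}}
Take $k=\tK$ and $\gamma=\widetilde\lambda$. In each case we first find an infinite set $\mathcal T\subset\OK$ such that $f_t$ has minimally ramified reduction for every $t$ in $\mathcal T$.

For Theorem~\ref{t:polynomial}, put $d:=d(p,q)\ge3$. By Theorem~\ref{t:minimal} there is a minimally ramified polynomial in $V_d$ of degree exactly $d$. Lift it to a polynomial $P(z)=\lambda z+\cdots$ of degree $d$ in $\OK[z]$. Put $f_t:=P+tz^2$ and $\mathcal T:=\mK$.

For Theorem~\ref{t:rational}, the reduction of \eqref{e:rational} is $g_b:=\gamma\zeta+\gamma b(\zeta^2+\zeta^3+\cdots)$, with $b=\widetilde t$. Lemma~\ref{l:variation} at the linear map $\gamma\zeta$ shows that the polynomials $A(g_b)$ and $B(g_b)$ in $b$ are both congruent to $b$ modulo $b^2$. So \eqref{e:criterion} holds for all but finitely many $b$ in $k$. Let $\mathcal T$ be the set of $t$ whose reduction is such a $b$ and is different from $0$ and $1$. For these $t$ the map $f_t$ has degree~$2$.

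Now apply Theorem~\ref{t:lifting} over the completion of $K$. The periodic points it provides are algebraic over $K$, so they lie in $K$. In characteristic $p$, case~1 shows that every $t$ in $\mathcal T$ has the desired property. In characteristic zero, choose $t$ in $\mathcal T$ outside the finite set given by Lemma~\ref{l:parabolic} with $N=qp^{n_0}$. Then case~3 applies to every $n\le n_0$, and case~2 to every $n\ge n_0$.
\qed

\end{document}
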